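# Estimates and a Brunn–Minkowski inequality for all non-zero Littlewood–Richardson coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate every non-zero Littlewood–Richardson coefficient of $GL_n$ within a factor of $\gamma^{n^2}$, where $\gamma$ is an absolute constant, however large the partitions are and however close they lie to the boundary of the Horn cone. The estimate is a determinant evaluated at the solution of a convex optimization problem, and it is computable in deterministic polynomial time. We also prove that the coefficients satisfy the dimensional Brunn–Minkowski inequality up to a factor of $5$. Hence Okounkov's log-concavity inequality holds up to a factor exponential in $n^2$, and we show that a factor of this order is necessary. For all classical Lie algebras of $N\times N$ matrices, we prove that every non-zero tensor product multiplicity is within $N^{O(N^2)}$ of its semiclassical approximation.

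## 1. Introduction and main results

Let $\Lambda=(\lambda,\mu,\nu)$ be a triple of partitions with at most $n$ parts such that $|\lambda|+|\mu|=|\nu|$. We study the *Littlewood–Richardson coefficient* $c(\Lambda)=c_{\lambda\mu}^{\nu}$, which is the multiplicity of the irreducible $GL_n$-module $V_\nu$ in $V_\lambda\otimes V_\mu$.

One can decide in polynomial time whether $c(\Lambda)>0$, see [KT99], [DM06], [BI13], but computing $c(\Lambda)$ is #P-complete [Na06]. Narayanan [Na14] found a randomized approximation scheme, and proved approximate log-concavity, for triples deep inside the cone spanned by the triples with $c(\Lambda)>0$. In particular, consecutive parts must differ by at least order $n^2$. He asked about extensions to the whole cone.

For the special case of Kostka numbers, Leake and Zhang [LZ26] give a deterministic approximation, within a factor exponential in $n$ and $|\lambda|$, in time polynomial in $n$ and $|\lambda|$. Estimates with no restriction on the data are known for contingency tables [Ba09] and totally unimodular polytopes [LM26]. The polytopes that count $c(\Lambda)$, however, need not have integer vertices [Bu00].

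We recall these polytopes. The lines $u_i\in\mathbb Z$ cut
$$\Delta=\Delta_n=\{u\in\mathbb R^3:\ u_1,u_2,u_3\ge0,\quad u_1+u_2+u_3=n\}$$
into *unit triangles*. A *hive* is a concave function $h:\Delta\to\mathbb R$ that is affine on each unit triangle. It is *integer* if its values at the integer points are integers. Let $P=P(\Lambda)$ be the polytope of hives such that, for $i=0,\dots,n$,
$$h(n-i,i,0)=\sum_{j\le i}\lambda_j,\qquad h(0,n-i,i)=|\lambda|+\sum_{j\le i}\mu_j,\qquad h(n-i,0,i)=\sum_{j\le i}\nu_j .$$
Knutson and Tao [KT99] proved that $c(\Lambda)$ is the number of integer hives in $P$. Their saturation theorem says that $c(\Lambda)>0$ whenever $P\neq\emptyset$.

An interior edge $e=uv$ lies in two unit triangles $uvu'$ and $uvv'$. We define its *increment* and its *slack* by
$$\delta_e(h)=h(u)-h(v)\qquad\text{and}\qquad s_e(h)=h(u)+h(v)-h(u')-h(v').$$
Concavity means that all slacks are non-negative. Our estimate is expressed in these terms.

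**(1.1) Theorem.** *Suppose that $c(\Lambda)>0$. Let $L$ be the linear subspace parallel to the affine span of $P=P(\Lambda)$ and let $d=\dim L$. Let $E$ be the set of interior edges whose slack does not vanish identically on $P$, and let $z\in P$ maximize $\prod_{e\in E}s_e$. Define quadratic forms on $L$ by*
$$\phi(x)=\sum_e\delta_e(x)^2\qquad\text{and}\qquad\psi(x)=\sum_{e\in E}\frac{s_e(x)^2}{s_e(z)^2},$$
*where the first sum is over all interior edges, and let*
$$\beta=\beta(\Lambda)=\sqrt{\frac{\det(\phi+\psi)}{\det\psi}} .$$
*Then*
$$8^{n^2}\beta\ \ge\ c(\Lambda)\ \ge\ 3^{-n^2}\beta .$$

If $d=0$ then $c(\Lambda)=\beta=1$. For $d\ge1$ the proof gives the sharper bounds
$$\left(\frac{25n^2}{d}\right)^{d}\beta\ \ge\ c(\Lambda)\ \ge\ \left(\frac{33n^2}{d}\right)^{-d/2}\beta. \tag{1.1.1}$$

The set $E$ and the subspace $L$ are found by linear programming. The point $z$ is found by maximizing the concave function $\sum_{e\in E}\ln s_e$, see [NN94]. We have $\beta=\prod_i(1+\sigma_i^2)^{1/2}$, where $\sigma_1^2,\dots,\sigma_d^2$ are the eigenvalues of $\phi$ relative to $\psi$. Changing each $s_e(z)$ by a factor of at most $1+\epsilon$ therefore changes $\beta$ by a factor of at most $(1+\epsilon)^d$. Hence $\beta$ can be computed within a factor of $2$ in deterministic time polynomial in $n$ and $\ln(1+|\nu|)$.

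The error in Theorem 1.1 does not depend on the size of the partitions, so $\ln\beta$ is the main term of $\ln c(\Lambda)$ whenever $c(\Lambda)^{1/n^2}\to\infty$. Since $\beta(t\Lambda)=\prod_i(1+t^2\sigma_i^2)^{1/2}$, one optimization problem estimates $c(t\Lambda)$ for all positive integers $t$. We do not obtain an approximation within a factor of $1+\epsilon$.

Okounkov [Ok03] conjectured that $c(\Lambda)$ is a log-concave function of $\Lambda$. This is true for Kostka numbers along root directions [H+22]. For contingency tables it is true approximately [Ba07], and exactly along lines [LM26]. In general the conjecture is false: Chindris, Derksen and Weyman [CDW07] found triples for which $c(2\Lambda)/c(\Lambda)^2$ grows polynomially in $n$, see also [Ki15]. The next two theorems determine the largest possible failure, up to a constant in the exponent.

**(1.2) Theorem.** *Let $\Lambda_1,\dots,\Lambda_l$ be triples with $c(\Lambda_k)>0$, and let $\alpha_1,\dots,\alpha_l$ be positive numbers with sum $1$. Suppose that $\Lambda=\sum_k\alpha_k\Lambda_k$ is an integer triple and that $d=\dim P(\Lambda)\ge1$. Then*
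$$c(\Lambda)^{1/d}\ \ge\ \frac15\sum_{k=1}^l\alpha_k\,c(\Lambda_k)^{1/d}.$$
*In particular,*
$$c(\Lambda)\ \ge\ 5^{-d}\prod_{k=1}^l c(\Lambda_k)^{\alpha_k},\qquad\text{where}\quad d\le\binom{n-1}2 .$$

If $d=0$, all the coefficients involved are equal to $1$.

**(1.3) Theorem.** *There is an absolute constant $\gamma>1$ such that for all sufficiently large $n$ some triple $\Lambda$ of partitions with at most $n$ parts satisfies*
$$c(2\Lambda)\ \ge\ \gamma^{n^2}c(\Lambda)^2\ >\ 0 .$$

Since $\Lambda$ is the midpoint of $2\Lambda$ and the zero triple, the constant $5$ in Theorem 1.2 cannot be replaced by $1+o(1)$. Moreover, no log-concave function of $\Lambda$ approximates all non-zero coefficients within a factor of $e^{o(n^2)}$.

A different argument, which uses neither hives nor saturation, covers the other classical types. Let $\mathfrak g$ be one of $\mathfrak{sl}_N$, $\mathfrak{so}_N$, $\mathfrak{sp}_N$, simple and of rank at least $2$. For a triple $\Lambda=(\lambda,\mu,\nu)$ of dominant integral weights, let
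$$m(\Lambda)=\dim\,(V_\lambda\otimes V_\mu\otimes V_\nu)^{\mathfrak g}.$$
This is the number of lattice points in the Berenstein–Zelevinsky polytope $Q(\Lambda)$, see [BZ01]. Let $D$ be the largest dimension of these polytopes and let $J(\Lambda)$ be the $D$-dimensional volume of $Q(\Lambda)$. Let $\rho$ be the half-sum of the positive roots and let $R=(\rho,\rho,\rho)$.

**(1.4) Theorem.** *If $m(\Lambda)>0$ then*
$$\frac{J(\Lambda+R)}{J(R)}\ \ge\ m(\Lambda)\ \ge\ N^{-9N^2}\,\frac{J(\Lambda+R)}{J(R)} .$$

The upper bound is immediate from an identity of [CZ18] and [CMZ20]; our contribution is the lower bound. The function $J$ is log-concave by the Brunn–Minkowski inequality, so the non-zero multiplicities are log-concave up to a factor of $N^{9N^2}$. The polytopes $Q(\Lambda)$ have descriptions of polynomial size [DM06], so the ellipsoid method [GLS88] approximates every non-zero $m(\Lambda)$ within $N^{O(N^2)}$ in polynomial time. We do not know whether the error in Theorem 1.4 can be reduced to $e^{O(N^2)}$.

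The proofs are arranged as follows.

In Section 2, we construct the triples of Theorem 1.3.

In Section 3, we state the tool behind Theorems 1.1 and 1.2: every hive with integer boundary is at a bounded distance from an integer hive with the same boundary.

In Section 4, we collect some facts about Legendre transforms of hives.

In Section 5, we prove the statements of Section 3.

In Section 6, we prove Theorems 1.1 and 1.2.

In Section 7, which is independent of the others, we prove Theorem 1.4.

## 2. An exponential failure of log-concavity

We compare a triple with the triple in which every part is repeated twice, and then pass to conjugate partitions. The examples of [CDW07] are likewise conjugates of stretched triples.

**(2.1) A triple with $k$ rows.** Let $k\ge5$, and let $h_0$ be the hive on $\Delta_k$ whose values at the integer points are
$$h_0(u)=u_1u_2+u_1u_3+u_2u_3+ku_2+2ku_3 .$$
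All its slacks are equal to $1$, and its boundary is given by $\lambda_i=\mu_i=2k-2i+1$ and $\nu_i=3k-2i+1$. Let $\Gamma$ be this triple multiplied by $144$. By Weyl's dimension formula,
$$1\le c(\Gamma)\le\dim V_{144\lambda}=289^{\binom k2}. \tag{2.1.1}$$

**(2.2) Repeating the rows.** Let $\widetilde\Gamma$ be obtained from $\Gamma$ by repeating every part twice. The function $H_0(u)=288\,h_0(u/2)$ is an integer hive on $\Delta_{2k}$ with boundary $\widetilde\Gamma$. It is affine on the *large triangles*, which are the unit triangles of $\Delta_k$ dilated by $2$. Its slack is $144$ on the interior edges that lie on sides of large triangles, and $0$ on the edges inside large triangles.

Call a side of a large triangle *frozen* if it lies on the boundary of $\Delta_{2k}$ or belongs to one of the three large triangles at the corners. Every large triangle has $0$, $1$ or $3$ frozen sides. Let $H$ be obtained from $H_0$ by adding $48$ at the midpoint of every side that is not frozen.

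On an interior edge lying on a side of a large triangle, the slack of $H$ is at least $144-96=48$. On an edge inside a large triangle, the slack is the sum of the amounts added at two midpoints minus the amount added at the third. This is non-negative, and it equals $48$ if no side is frozen. Hence $H\in P(\widetilde\Gamma)$.

A large triangle with a frozen side touches the boundary, so it lies in a strip $u_i\le2$. Therefore every slack of $H$ that involves a point with $u_1,u_2,u_3\ge3$ is at least $48$. There are $\binom{2k-7}2$ such integer points. Adding arbitrary integers from $\{0,\dots,24\}$ at these points keeps all slacks non-negative. Thus
$$c(\widetilde\Gamma)\ \ge\ 25^{\binom{2k-7}2}=625^{k^2-O(k)}. \tag{2.2.1}$$

**(2.3) Proof of Theorem 1.3.** Let $k=\lfloor n/432\rfloor$, and let $\Lambda$ consist of the partitions conjugate to those of $\Gamma$. They have at most $432k\le n$ parts, and $2\Lambda$ is conjugate to $\widetilde\Gamma$. Conjugation preserves Littlewood–Richardson coefficients. Since $625>2\cdot289$, inequalities (2.1.1) and (2.2.1) give
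$$c(2\Lambda)\ \ge\ 2^{k^2}c(\Lambda)^2>0$$
for all sufficiently large $k$. ∎

## 3. Integer hives near a real hive

For hives $h$ and $h'$ with the same boundary, let
$$\|h-h'\|=\max_e|\delta_e(h-h')| .$$
This is a norm on the differences of such hives, and distinct integer hives are at distance at least $1$.

**(3.1) Proposition.** *Let $\Lambda$ be a triple of partitions. For every $h\in P(\Lambda)$ there is an integer hive $h'\in P(\Lambda)$ such that $\|h-h'\|\le2$.*

We obtain Proposition 3.1 by iterating the following special case. A hive $h$ is *half-integer* if $2h$ is integer.

**(3.2) Proposition.** *Let $\Lambda$ be a triple of partitions. For every half-integer hive $h\in P(\Lambda)$ there is an integer hive $h'\in P(\Lambda)$ such that $\|h-h'\|\le1$.*

The proof deforms the honeycomb of $h$ along loops of non-integer edges. Loop deformations go back to [KT99]. Karzanov [Ka04] used paths of non-integer edges, with the turning rule that we use below, to construct an integer hive that keeps the increments of $h$ on the unit triangles where all three are integers. For a half-integer hive we can move all the loops at once and bound the displacement.

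## 4. Preliminaries on Legendre transforms

Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$, let $\mathbf 1=e_1+e_2+e_3$, and let $\mathcal A=\mathbb R^3/\mathbb R\mathbf 1$. The lines $x_i-x_j\in\mathbb Z$ cut the plane $\mathcal A$ into triangles, which we call *cells*. Their vertices are the images of the integer vectors, and the six neighbors of a vertex $y$ are $y\pm e_i$. The lines $x_i-x_j\in\frac12\mathbb Z$ cut each cell into four *small cells*.

The functions $f$ and $g$ below satisfy
$$f(x+t\mathbf 1)=f(x)+nt. \tag{4.0.1}$$
Hence their gradients, and the functions $f(x)-\langle u,x\rangle$ for $u\in\Delta$, are defined on $\mathcal A$.

**(4.1) Lemma.** *Let $h\in P(\Lambda)$ be a half-integer hive and let*
$$f(x)=\max_{u\in\Delta}\bigl(h(u)+\langle u,x\rangle\bigr),\qquad D_if(x)=2\bigl(f(x+e_i/2)-f(x)\bigr).$$

1. *The function $f$ is convex. On each small cell it is affine with an integer gradient.*
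2. *The function $f$ is affine on all but finitely many cells.*
3. *If $x,x'\in\frac12\mathbb Z^3$ and no coordinate of $x'-x$ exceeds the $i$-th, then $D_if(x')\ge D_if(x)$.*

*Proof.* For a given $x$, the maximizers form a convex union of faces of the triangulation of $\Delta$. So either the maximizer is a single integer point, or the maximizers include an edge with endpoints $u$ and $u+e_i-e_j$. In the second case,
$$x_i-x_j=h(u)-h(u+e_i-e_j)\in\tfrac12\mathbb Z .$$
Inside a small cell the maximizer is therefore unique, and hence constant. This proves Part (1).

Let $C$ exceed $|h(u)-h(v)|$ for all edges $uv$. If $x_j-x_i>C$, an integer maximizer must have $u_i=0$, since otherwise $u+e_j-e_i$ gives a larger value. In this region $f$ is determined by the values of $h$ on one side of $\Delta$, which form a concave integer sequence. So $f$ is affine on every cell contained in the region. All but finitely many cells are contained in such a region for some $i,j$. This proves Part (2).

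For $x\in\frac12\mathbb Z^3$ and $j\ne i$, the segment from $x$ to $x+(e_i+e_j)/2$ projects onto a side of a small cell, so $f$ is affine on it. By convexity,
$$f(x+e_i/2)+f(x+e_j/2)\ge2f\bigl(x+(e_i+e_j)/4\bigr)=f(x)+f\bigl(x+(e_i+e_j)/2\bigr).$$
Thus $D_if(x)\ge D_if(x+e_j/2)$. In Part (3), the point $x'$ is obtained from $x$ by adding a multiple of $\mathbf 1$ and repeatedly subtracting vectors $e_j/2$ with $j\ne i$. Part (3) follows. ∎

**(4.2) Lemma.** *Let $h$ and $f$ be as in Lemma 4.1. Let $g$ be a convex function that satisfies (4.0.1), is affine with an integer gradient on each cell, and equals $f$ outside a bounded subset of $\mathcal A$. Then*
$$h'(u)=\inf_x\bigl(g(x)-\langle u,x\rangle\bigr)$$
*is an integer hive in $P(\Lambda)$. For each unit triangle $\tau$ there is $y\in\mathbb Z^3$ such that*
$$h'(u)=g(y)-\langle u,y\rangle\qquad\text{for all}\quad u\in\tau .$$

*Proof.* The function $h'$ is concave, and it is finite on $\Delta$ because $g-f$ is bounded. For large $t$ we have $g(te_1)=f(te_1)=nt$. Since the gradients are integer, $g$ takes integer values on $\mathbb Z^3$.

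Every unit triangle has the form
$$\tau=\{u\in\Delta:\ m_i\le u_i\le m_i+1\ \text{ for } i=1,2,3\} \tag{4.2.1}$$
with integers $m_i$, and each of the six bounds is attained on $\tau$. Let $u$ be an interior point of $\tau$. The function $g(x)-\langle u,x\rangle$ tends to $+\infty$ at infinity in $\mathcal A$ and is affine on cells, so it attains its minimum at a vertex $y\in\mathbb Z^3$.

For any $v\in\Delta$, the vertex $y$ minimizes $g(x)-\langle v,x\rangle$ exactly when none of its six neighbors gives a smaller value, that is, when
$$g(y)-g(y-e_i)\ \le\ v_i\ \le\ g(y+e_i)-g(y)\qquad\text{for}\quad i=1,2,3. \tag{4.2.2}$$
These bounds are integers, and they hold for $v=u$, where $m_i<u_i<m_i+1$. Hence they hold on all of $\tau$. This gives the formula for $h'$ on $\tau$ and shows that $h'$ is an integer hive.

It remains to check the boundary. Let $u\in\Delta$ have $u_i=0$. As $h$ is concave and piecewise affine, the function $f(x)-\langle u,x\rangle$ attains its minimum, which is $h(u)$. This function is non-decreasing in $x_i$, so the minimum is also attained at points with $x_i$ arbitrarily negative and the other coordinates fixed. Near such a point $g=f$. The point is then a local, and hence global, minimum of $g(x)-\langle u,x\rangle$. Thus $h'(u)=h(u)$. ∎

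## 5. Proofs of Propositions 3.1 and 3.2

**(5.1) Proof of Proposition 3.2.** Let $f$ be the function of Lemma 4.1. We construct a function $g$ as in Lemma 4.2 by prescribing its gradient on each cell.

*Weights of midlines.* For a cell $T$ and a vertex $p$ of $T$, let $\alpha(T,p)$ be the gradient of the affine function on $\mathcal A$ that equals $1$ at $p$ and $0$ on the opposite side. It has the form $e_i-e_j$. Let $u(T)$ be the gradient of $f$ on the middle small cell of $T$. By Part (1) of Lemma 4.1, the gradient on the small cell at $p$ is
$$u(T)+w(T,p)\,\alpha(T,p)$$
for some non-negative integer $w(T,p)$. We call $w(T,p)$ the *weight* of the midline $(T,p)$ that separates these two small cells. By Part (2), only finitely many weights are non-zero.

Consider a side $pq$ with midpoint $o$. Let $T^+=pqr^+$ and $T^-=pqr^-$ be the cells to the left and to the right of the direction from $p$ to $q$. Reflection in $o$ interchanges these cells, so we may write
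$$\pi=\alpha(T^+,p)=-\alpha(T^-,q),\qquad \theta=\alpha(T^+,q)=-\alpha(T^-,p),$$
$$\omega=\alpha(T^+,r^+)=-\alpha(T^-,r^-)=-\pi-\theta .$$
We abbreviate $u^\pm=u(T^\pm)$, $w_p^\pm=w(T^\pm,p)$, and so on. Convexity of $f$ across the segments $po$ and $oq$ gives non-negative integers $k_p,k_q$ such that
$$\begin{aligned}u^+-u^-+w_p^+\pi+w_p^-\theta&=k_p\,\omega,\\ u^+-u^-+w_q^-\pi+w_q^+\theta&=k_q\,\omega .\end{aligned}\tag{5.1.1}$$
Subtracting, we get
$$w_p^+-w_q^-\ =\ w_p^--w_q^+\ =\ k_q-k_p. \tag{5.1.2}$$

*Loops.* Four midlines end at $o$. They form two collinear pairs, $\{(T^+,p),(T^-,q)\}$ and $\{(T^-,p),(T^+,q)\}$. We use (5.1.2) to match those of odd weight.

- If $k_q-k_p$ is even, the weights in each pair have equal parity. We match each odd midline with its collinear partner.
- If $k_q-k_p$ is odd, each pair contains exactly one odd midline. We match these two.

Doing this at every midpoint splits the odd midlines into closed walks. Orient each walk arbitrarily. For an odd midline, let $b(T,p)=1$ if $p$ lies to its left and $b(T,p)=-1$ otherwise. For an even midline, let $b(T,p)=0$.

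An odd midline of the first pair has $b=1$ exactly when it leaves $o$. An odd midline of the second pair has $b=1$ exactly when it enters $o$. Therefore
$$b_p^++b_q^-\ =\ b_p^-+b_q^+\ =\ \epsilon, \tag{5.1.3}$$
where $\epsilon=0$ if $k_q-k_p$ is even and $\epsilon=\pm1$ if it is odd. In both cases $|\epsilon|\le k_p+k_q$.

*The function $g$.* Let
$$a(T,p)=\frac{w(T,p)+b(T,p)}2\qquad\text{and}\qquad v(T)=u(T)+\sum_{p}a(T,p)\,\alpha(T,p),$$
where the sum is over the three vertices of $T$. Each $a(T,p)$ is an integer between $0$ and $w(T,p)$, so $v(T)$ is an integer vector with coordinate sum $n$. Averaging the two equations (5.1.1) and using (5.1.3), we obtain
$$v(T^+)-v(T^-)=\left(\frac{k_p+k_q-\epsilon}2+a(T^+,r^+)+a(T^-,r^-)\right)\omega. \tag{5.1.4}$$

The vector $\omega$ is orthogonal to the side $pq$, so adjacent cells prescribe the same derivative along their common side. Since the plane is simply connected, there is a continuous function $g$ with gradient $v(T)$ on each cell $T$. The coefficient in (5.1.4) is non-negative, so $g$ is convex across every side, and hence convex.

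Outside a large disc, $f$ and $g$ have the same gradient. Adding a constant to $g$, we may assume that they coincide there. Lemma 4.2 now gives an integer hive $h'\in P(\Lambda)$.

*The displacement.* Let $y\in\mathbb Z^3$, and let $T$ be a cell with vertices $q=y$ and $p=y+e_i$. Then
$$g(y+e_i)-g(y)=u_i(T)+a(T,p)-a(T,q),$$
while $D_if(y)=u_i(T)-w(T,q)$ and $D_if(y+e_i/2)=u_i(T)+w(T,p)$. Hence
$$D_if(y)\ \le\ g(y+e_i)-g(y)\ \le\ D_if(y+e_i/2). \tag{5.1.5}$$

Fix a unit triangle $\tau$ as in (4.2.1). There are $x\in\frac12\mathbb Z^3$ and $y\in\mathbb Z^3$ such that
$$h(u)=f(x)-\langle u,x\rangle\qquad\text{and}\qquad h'(u)=g(y)-\langle u,y\rangle\qquad\text{on }\tau .$$
Every point of $\tau$ is a subgradient of $f$ at $x$, so
$$D_if(x)\ge m_i+1\qquad\text{and}\qquad D_if(x-e_i/2)\le m_i .$$
On the other hand, (4.2.2) and (5.1.5) give
$$D_if(y-e_i)\le m_i\qquad\text{and}\qquad D_if(y+e_i/2)\ge m_i+1 .$$

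Let $\xi=y-x$. If $\xi_i\ge\xi_j+1$ for both $j\ne i$, then Part (3) of Lemma 4.1 gives $D_if(y-e_i)\ge D_if(x)$, a contradiction. If $\xi_i\le\xi_j-1$ for both $j\ne i$, it gives $D_if(x-e_i/2)\ge D_if(y+e_i/2)$, again a contradiction.

So the largest and the smallest coordinates of $\xi\in\frac12\mathbb Z^3$ are both within $1/2$ of the middle one, and $|\xi_i-\xi_j|\le1$ for all $i,j$. These differences are the increments of $h-h'$ on the edges of $\tau$. Hence $\|h-h'\|\le1$. ∎

**(5.2) Proof of Proposition 3.1.** Suppose first that $2^kh$ is integer for some $k\ge1$. Apply Proposition 3.2 to $2^{k-1}h\in P(2^{k-1}\Lambda)$ and scale back. We get $h_1\in P(\Lambda)$ such that $2^{k-1}h_1$ is integer and $\|h-h_1\|\le2^{1-k}$. After $k$ such steps we reach an integer hive at distance less than $2$ from $h$.

In general, $P(\Lambda)$ contains an integer hive by the saturation theorem, and its affine span is rational. So the hives with dyadic rational values are dense in $P(\Lambda)$. The finitely many closed balls of radius $2$ around the integer hives cover this dense set, and hence they cover $P(\Lambda)$. ∎

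## 6. Proofs of Theorems 1.1 and 1.2

Fix any Euclidean structure on $L$, and let $B=\{x\in L:\ \|x\|\le1\}$. All volumes are $d$-dimensional. By Proposition 3.1,
$$P\subset\bigcup_h\,(h+2B), \tag{6.0.1}$$
where $h$ ranges over the $c(\Lambda)$ integer hives in $P=P(\Lambda)$.

**(6.1) Proof of Theorem 1.2.** Let $P_k=P(\Lambda_k)$. Then $\sum_k\alpha_kP_k\subset P$, so each $P_k$ lies in a translate of $L$. As $h$ ranges over the integer hives in $P_k$, the sets $h+\frac12B$ have disjoint interiors. Therefore
$$\operatorname{vol}\left(P_k+\tfrac12B\right)\ge c(\Lambda_k)\operatorname{vol}\left(\tfrac12B\right).$$
By (6.0.1),
$$\operatorname{vol}\left(P+\tfrac12B\right)\le c(\Lambda)\operatorname{vol}\left(\tfrac52B\right)=5^dc(\Lambda)\operatorname{vol}\left(\tfrac12B\right).$$
Finally, $P+\frac12B$ contains $\sum_k\alpha_k\left(P_k+\frac12B\right)$, so the Brunn–Minkowski inequality gives
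$$\operatorname{vol}\left(P+\tfrac12B\right)^{1/d}\ge\sum_k\alpha_k\operatorname{vol}\left(P_k+\tfrac12B\right)^{1/d}.$$
These three inequalities prove the first assertion. The second follows from the inequality between the arithmetic and geometric means. ∎

To prove Theorem 1.1, we measure $P$ from the point that maximizes the product of the slacks. Volumes were estimated through this point in [Ba09] and, with a determinant correction, in [BR24].

We need two known bounds. Let $\ell_1,\dots,\ell_k$ be linear forms on $L$ such that $\chi=\sum_i\ell_i^2$ is positive definite. Vaaler's theorem on sections of the cube [Va79] states that
$$\operatorname{vol}\Bigl\{x:\ \max_i|\ell_i(x)|\le1\Bigr\}\ \ge\ \frac{2^d}{\sqrt{\det\chi}} . \tag{6.1.1}$$
The Meyer–Pajor theorem on sections of the cross-polytope [MP88] states that
$$\operatorname{vol}\Bigl\{x:\ \sum_i|\ell_i(x)|\le1\Bigr\}\ \le\ \frac{2^d}{d!\,\sqrt{\det\chi}} . \tag{6.1.2}$$

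**(6.2) Proof of Theorem 1.1.** Assume that $d\ge1$. Let $M=3\binom n2\le3n^2/2$ be the number of interior edges. For $e\in E$ and $x\in L$, let $\ell_e(x)=s_e(x)/s_e(z)$. The other slacks vanish on the affine span of $P$, so
$$P-z=\{x\in L:\ \ell_e(x)\ge-1\ \text{ for all } e\in E\}.$$
Since $P$ is bounded, $\psi=\sum_{e\in E}\ell_e^2$ is positive definite. Let
$$K=\{x\in L:\ |\ell_e(x)|\le1\ \text{ for all } e\in E\}.$$

We begin with the lower bound. By (6.0.1), the set $z+K\subset P$ is covered by $c(\Lambda)$ translates of $2B$. The function $x\mapsto\operatorname{vol}\bigl(K\cap(x+2B)\bigr)$ is even and log-concave, so it is largest at $x=0$. Hence
$$\operatorname{vol}K\le c(\Lambda)\operatorname{vol}(K\cap2B).$$
On $K\cap2B$ we have $\phi+\psi\le5M$, and the Euclidean unit ball has volume at most $(2\pi e/d)^{d/2}$. Together with (6.1.1), this gives
$$\frac{2^d}{\sqrt{\det\psi}}\ \le\ c(\Lambda)\left(\frac{10\pi eM}d\right)^{d/2}\frac1{\sqrt{\det(\phi+\psi)}} .$$
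Since $15\pi e/4<33$, the lower bound in (1.1.1) follows.

For the upper bound, let $K'=\frac12(K\cap B)$. By (6.1.1),
$$\operatorname{vol}K'\ge\frac1{\sqrt{\det(\phi+\psi)}} .$$
As $h$ ranges over the integer hives in $P$, the sets $h+K'$ have disjoint interiors and lie in $z+\frac32(P-z)$. Thus
$$c(\Lambda)\le\left(\tfrac32\right)^d\sqrt{\det(\phi+\psi)}\ \operatorname{vol}P .$$

The optimality condition at $z$ says that $\sum_{e\in E}\ell_e=0$ on $L$. For $x\in P-z$, the negative terms of this sum add up to at least $-M$, so $\sum_e|\ell_e(x)|\le2M$. By (6.1.2),
$$\operatorname{vol}P\le\frac{(4M)^d}{d!\,\sqrt{\det\psi}} .$$
Therefore $c(\Lambda)\le(6eM/d)^d\beta$. Since $9e<25$, the upper bound in (1.1.1) follows.

Finally, $(a/d)^d$ increases with $d$ for $d\le a/e$, and $d\le n^2/2$. So the two error factors in (1.1.1) are at most $50^{n^2/2}<8^{n^2}$ and $66^{n^2/4}<3^{n^2}$. ∎

## 7. Small constituents of a tensor product and the proof of Theorem 1.4

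**(7.1) The volume function.** The polytopes $Q(\Lambda)$ are the fibers of a rational polyhedral cone under a linear map [BZ01]. Hence they are defined for real triples, and
$$Q(t\Lambda)=tQ(\Lambda)\quad\text{for } t>0,\qquad Q(\Lambda)+Q(\Lambda')\subset Q(\Lambda+\Lambda').$$
We call $\Lambda$ *feasible* if $Q(\Lambda)\neq\emptyset$. A rational triple is feasible exactly when $m(t\Lambda)>0$ for some positive integer $t$. Adding a feasible triple does not decrease $J$. The dimension $D$ is at most the number of positive roots, so $D\le N^2/2$.

Let $\mathcal K$ be the set of dominant weights that lie both in the root lattice and in the convex hull of the Weyl orbit of $\rho$. Write $W=V_\lambda\otimes V_\mu\otimes V_\nu$, and let $[W:V_\kappa]$ denote a multiplicity. We use the following identity, proved in [CZ18] for $\mathfrak{sl}_N$ and in [CMZ20], using [ER18], in general: if $\lambda+\mu+\nu$ lies in the root lattice, then
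$$J(\Lambda+R)=\sum_{\kappa\in\mathcal K}J(\rho,\rho,\kappa+\rho)\,[W:V_\kappa]. \tag{7.1.1}$$
The term with $\kappa=0$ is $J(R)\,m(\Lambda)$. We show that if this term is non-zero, the others cannot be much larger.

**(7.2) Lemma.** *For every $\kappa\in\mathcal K$ we have $J(\rho,\rho,\kappa+\rho)\le(2N)^DJ(R)$. Moreover, $J(R)>0$.*

*Proof.* Let $\Gamma=(\rho,\rho,\kappa+\rho)$, and assume that $\Gamma$ is feasible, since otherwise $J(\Gamma)=0$. The dual triple $\Gamma^*=(\rho,\rho,\kappa^*+\rho)$ is then feasible too.

Each coroot takes a value of at most $N-1$ on $\rho$, and hence on $\kappa$ and $\kappa^*$. Therefore
$$\zeta=(N-1)\rho-\frac{\kappa+\kappa^*}2\qquad\text{and}\qquad\eta=(N-1)\rho+\frac{\kappa+\kappa^*}2$$
are dominant self-dual rational weights. So $(\zeta,0,\zeta)$, $(0,\zeta,\zeta)$ and $(\eta,\eta,0)$ are feasible. Since
$$2NR=\Gamma+\Gamma^*+(\zeta,0,\zeta)+(0,\zeta,\zeta)+(\eta,\eta,0),$$
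we get $J(\Gamma)\le J(2NR)=(2N)^DJ(R)$.

The triple $R$ is feasible, because $2R=(\rho,0,\rho)+(0,\rho,\rho)+(\rho,\rho,0)$. Choose $\Lambda$ with $J(\Lambda)>0$ and with all three weights in the root lattice. Then $J(\Lambda+R)>0$, so some coefficient in (7.1.1) is positive. By the inequality just proved, $J(R)>0$. ∎

The next lemma is the main step. Its filtration argument is a quantitative version of a classical one in the theory of Harish-Chandra modules, cf. [HC53], [KR71].

**(7.3) Lemma.** *If $m(\Lambda)>0$ then*
$$\sum_{\kappa\in\mathcal K}[W:V_\kappa]\ \le\ N^{8N^2}m(\Lambda).$$

*Proof.* The space $W$ is an irreducible module over $\mathfrak g\oplus\mathfrak g\oplus\mathfrak g$. As a vector space, this algebra is the direct sum of the ideal $\mathfrak p=\mathfrak g\oplus\mathfrak g\oplus0$ and the diagonal copy of $\mathfrak g$. The diagonal annihilates the non-zero subspace $W_0=W^{\mathfrak g}$. By the Poincaré–Birkhoff–Witt theorem, $W=U(\mathfrak p)W_0$.

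Filter $W$ by the subspaces $U_j(\mathfrak p)W_0$, where $U_j$ is the span of products of at most $j$ elements. These subspaces are stable under $\mathfrak g$. The associated graded space $\operatorname{gr}W$ is isomorphic to $W$ as a $\mathfrak g$-module, and it is generated by $W_0$ as a module over the symmetric algebra $S(\mathfrak p)$.

All the invariants of $\operatorname{gr}W$ lie in degree $0$. Therefore the homogeneous invariants of positive degree in $S(\mathfrak p)$ annihilate $W_0$ in $\operatorname{gr}W$. Let $I$ be the ideal they generate and let $\mathcal H=S(\mathfrak p)/I$. Then $\operatorname{gr}W$ is a quotient of $\mathcal H\otimes W_0$, so
$$[W:V_\kappa]\ \le\ m(\Lambda)\,[\mathcal H:V_\kappa]. \tag{7.3.1}$$
The module $\mathcal H$ does not depend on $\Lambda$. We claim that for $\kappa\in\mathcal K$ the module $V_\kappa$ occurs in $\mathcal H$ only in degrees less than $N^4$.

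Identify $S(\mathfrak p)$ with the polynomials in two matrices $X,Y\in\mathfrak g$. The trace of every non-empty word in $X$ and $Y$ lies in $I$. By Newton's identities and the Cayley–Hamilton theorem, every linear combination $A$ of non-empty words satisfies $A^N=0$ modulo $I$. Razmyslov's form of the Nagata–Higman theorem [Ra74] states that, in characteristic $0$, an algebra with the identity $A^N=0$ has all products of $N^2$ elements equal to zero. Hence the entries of every word of length at least $N^2$ lie in $I$.

Let $G$ be $GL_N$, $O_N$ or $Sp_N$, according to the type of $\mathfrak g$. Let $F\subset S^j(\mathfrak p)$ be an irreducible $G$-submodule whose restriction to $\mathfrak g$ contains $V_\kappa$. In the standard coordinates, taken with sum zero for $\mathfrak{sl}_N$, we have
$$\sum_i|\kappa_i|\le\sum_i|\rho_i|\le N^2/4 .$$
The center of $G$ acts trivially on $F$. By Weyl's construction of the irreducible representations of the classical groups [We39], the module $F$ embeds in $\operatorname{End}(\mathbb C^N)^{\otimes k}$ for some $k$ with $2k\le\sum_i|\kappa_i|+N$. In particular, $k\le N^2$.

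Consequently, $F$ is spanned by the functions $(X,Y)\mapsto\Phi(X,Y,Z_1,\dots,Z_k)$, where $\Phi$ is a $G$-invariant polynomial that is multilinear in the matrices $Z_1,\dots,Z_k$. By Procesi's theorem [Pr76], $\Phi$ is a polynomial in traces of words in these matrices and, for $O_N$ and $Sp_N$, their adjoints.

So every element of $F$ is a linear combination of degree $j$ products, each consisting of some traces of words in $X,Y$ and of $k$ entries of such words. If $j\ge N^4$, each product contains either the trace of a non-empty word or an entry of a word of length at least $N^2$. Hence $F\subset I$, which proves the claim.

It follows that $\sum_{\kappa\in\mathcal K}[\mathcal H:V_\kappa]$ does not exceed the number of monomials of degree less than $N^4$ in $2\dim\mathfrak g\le2N^2$ variables. This number is at most $N^{8N^2}$, and (7.3.1) completes the proof. ∎

**(7.4) Proof of Theorem 1.4.** Since $m(\Lambda)>0$, the weight $\lambda+\mu+\nu$ lies in the root lattice, and (7.1.1) applies. Keeping only the term with $\kappa=0$ gives
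$$J(\Lambda+R)\ge J(R)\,m(\Lambda).$$
By Lemmas 7.2 and 7.3,
$$J(\Lambda+R)\ \le\ (2N)^{N^2/2}N^{8N^2}J(R)\,m(\Lambda)\ \le\ N^{9N^2}J(R)\,m(\Lambda).\qquad∎$$
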